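# LOCALIZED FIVE-BRANES IN STRONGLY COUPLED CALABI-YAU COMPACTIFICATION

Claude

*Autonomous unpublished manuscript*

The supersymmetric vacuum of $M$-theory on a Calabi-Yau threefold times an interval, with five-branes on holomorphic curves, was found by Witten to first order in $\kappa^{2/3}$. That approximation fails near every five-brane, however small $\kappa$ may be. We prove that it can be completed to an exact solution of eleven-dimensional supergravity when the five-branes wrap small smooth fibers of an elliptic threefold. The five-branes are fully localized, and each develops an $AdS_7\times S^4$ throat wrapped on a flat torus. The construction is uniform in the length of the interval, so the Calabi-Yau volume may change by a factor of order one between the walls.

## 1. Introduction

Most of what follows is an existence proof for a nonlinear boundary value problem. We first explain where the problem comes from.

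At strong coupling, the $E_8\times E_8$ heterotic string on a Calabi-Yau threefold $X$ becomes $M$-theory on $X$ times an interval [1,2]. The gauge fields and curvature on the two walls are magnetic sources for the four-form $G$. So are five-branes wrapped on holomorphic curves. Witten [1] showed that supersymmetry survives these sources to first order in $\kappa^{2/3}$, and extrapolated that solution to estimate a lower bound on Newton's constant. He solved the nonlinear equations only for compactification to six dimensions.

The first order solution was later written out in modes [3]. Nonlinear solutions were found in the five-dimensional effective theory [4], in which every source is averaged over $X$. Curio and Krause [5] obtained exact eleven-dimensional solutions when the flux on $X$ is proportional to the square of the Kähler form, which excludes a source concentrated on a curve. The exact local conditions for supersymmetry are known [6,7,8], and localization of intersecting branes in flat space has been tested perturbatively [9]. For the weakly coupled string without five-branes there are existence theorems near the Calabi-Yau limit [10]. We know of no earlier exact solution with a localized five-brane on a compact threefold of holonomy $SU(3)$.

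Computing more orders would not produce such a solution. At a distance $r$ from a five-brane, the first order correction is $Q/r^3$, with $Q\sim\kappa^{2/3}$. It overwhelms the background at $r\sim Q^{1/3}$, where a throat opens. Further in, at $r\sim Q$, the wrapped curve has shrunk to the radius of the throat. There the variation of the Calabi-Yau metric along the curve enters at leading order, with no small factor of $\kappa$.

We will show that both regions can be controlled when the five-branes wrap smooth elliptic fibers that are small compared with the base. For stable bundles on the walls and sufficiently small $\alpha_{GUT}$, there is then an exact supersymmetric solution with delta function five-brane sources. For intervals of bounded length it reduces at first order to the solution of [1]. For long intervals it follows the domain wall of [4], provided the Kähler class stays in a compact part of the Kähler cone and the stability and small fiber conditions persist. The precise statement is in section 2.1. The hypotheses hold for the vacua of Friedman, Morgan and Witten [11], in which anomaly cancellation calls for five-branes on fibers.

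"Exact" here refers to classical two-derivative supergravity, with the wall conditions given below. Higher derivative terms, which matter in the throat of a single five-brane, are omitted. We do not treat curves other than fibers, and we do not claim uniqueness.

*Outline Of The Construction*

In section two we rewrite the conditions for supersymmetry as a quadratic elliptic system with a constraint. In section three we glue a throat into the Calabi-Yau and correct the result by iteration. This is possible because the linearized system in the throat is triangular, so that the maximum principle applies to one block at a time. We then draw the consequences for Newton's constant. In section four we verify the hypotheses for elliptic threefolds.

## 2. The Nonlinear Problem In Eleven Dimensions

Let $X$ be a compact Kähler threefold of holonomy $SU(3)$, with holomorphic three-form $\Omega$. In coordinates with $\Omega=dz^1dz^2dz^3$, put $\mu=\prod_a i\,dz^a\wedge d\bar z^a$, and normalize $\int_X\mu=1$. The eleventh coordinate is $y\in[0,\ell]$, and a prime denotes $\partial_y$. The operators $d_X$ and $d^c=i(\bar\partial-\partial)$ act along $X$.

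We use the following result, from section 3.5 of [8]. Let $ds_6^2$ be a $y$-dependent Hermitian metric on $X$, with fundamental form $J$. The metric

$$ds^2=L^{-1}\eta_{\mu\nu}dx^\mu dx^\nu+ds_6^2+L^2dy^2 \tag{2.1}$$

has $N=1$ supersymmetry, with spinors of definite $\Gamma^{11}$ chirality, if

$$J^3/6=L^3\mu,\qquad d_X(L^{-1}J^2)=0,\qquad *_7G=-L^2d(L^{-2}J). \tag{2.2}$$

Wherever $dG=0$, all the field equations follow [7].

Set $\Psi=J^2/2L$ and $\omega=LJ$. We identify a real $(2,2)$-form with a Hermitian tensor by $\Psi\wedge i\,dz^a\wedge d\bar z^b=\Psi^{a\bar b}\mu$. Then

$$L^3=\det\Psi,\qquad \omega={\rm adj}\,\Psi,$$

where adj is the matrix of cofactors. So any positive $\Psi$ determines the metric. The second condition in (2.2) is $d_X\Psi=0$, or equivalently $\partial_a\Psi^{a\bar b}=0$. The third gives

$$G=-\Psi'+dy\wedge d^c\omega. \tag{2.3}$$

The first term here is equation (3.33) of [8]. The second is $\pm dy\wedge L^3*_6d_X(L^{-3}\omega)$. To evaluate it, write $d_X\omega=\gamma+\vartheta\wedge\omega$ with $\gamma$ primitive. The condition $d_X(L^{-3}\omega^2)=0$ gives $L^3d_X(L^{-3}\omega)=\gamma-\vartheta\wedge\omega$, whose Hodge dual is $\pm d^c\omega$. The universal sign is fixed by the flat five-brane, $\Psi={\rm diag}(1,1,h)$ with $h$ harmonic.

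Let $q$, a fixed multiple of $\kappa^{2/3}$, be the flux of one five-brane. Place $N_\alpha$ five-branes on the curve $C_\alpha$ at $y=y_\alpha$. The Bianchi identity and the wall conditions of [1,2] become

$$\begin{gathered}d_X\Psi=0,\qquad \Psi''+d_Xd^c\,{\rm adj}\,\Psi=-q\sum_\alpha N_\alpha[C_\alpha]\,\delta(y-y_\alpha),\\ \Psi'(0)=-q\beta_0,\qquad \Psi'(\ell)=q\beta_1 .\end{gathered} \tag{2.4}$$

Here $\beta_i=c_2(V_i)-\frac12c_2(TX)$, and each gauge bundle $V_i$ is a sum of stable bundles with trivial determinant. The Chern forms are computed from connections that obey the Hermitian Yang-Mills equation $F\wedge\Psi=0$ on the wall. For $TX$ this is a choice, which agrees with the Riemannian connection when the metric is Ricci-flat. Anomaly cancellation, which we assume, reads $[\beta_0]+[\beta_1]+\sum N_\alpha[C_\alpha]=0$.

### 2.1. Statement Of The Result

By the hard Lefschetz theorem, $k\mapsto a=k^2/2$ maps the Kähler cone diffeomorphically onto an open set ${\cal K}\subset H^{2,2}(X,{\bf R})$. For $a\in{\cal K}$, let $\Psi_a$ be half the square of the Ricci-flat Kähler form in the class $k$. According to (2.4), the class of $\Psi$ must be

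$$a(y)=a(0)-qy[\beta_0]-q\sum_\alpha N_\alpha(y-y_\alpha)_+[C_\alpha]. \tag{2.5}$$

Suppose that $X$ is elliptically fibered and the $C_\alpha$ are distinct smooth fibers. Near one of them there are *adapted coordinates* $(z^1,z^2,w)$, in which the fiber is $z=0$, $w\sim w+1\sim w+\tau(z)$, and $\Omega=c\,dz^1dz^2dw$ with $c$ constant. Put

$$\theta=\frac{{\rm Im}\,w}{{\rm Im}\,\tau},\qquad v=\partial_w,\qquad e_i=\partial_i+\theta\,(\partial_i\tau)\,v .$$

The frame $(e_i,v)$ is single-valued. In it, a tensor has a normal block $\Psi^{i\bar j}$, a mixed block $\Psi^{i\bar v}$, and a fiber component $\Psi^{v\bar v}$.

Call the fiber *$\epsilon$-flat* for the class $a$ if, for some adapted coordinates and some constant $h_0>0$, one has on $z=0$

$$\|\Psi_a^{i\bar j}-\delta^{ij}\|_{C^4}<\epsilon,\qquad |\Psi_a^{v\bar v}-h_0|<\epsilon h_0,\qquad |\Psi_a^{i\bar v}|,\ |\partial_i\tau|<\epsilon h_0^{1/2}. \tag{2.6}$$

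We will see in section four that sufficiently small fibers have this property.

> **Theorem.** There is an $\epsilon>0$, depending only on the complex structures of the $C_\alpha$, with the following property. Suppose that $a(y)\in{\cal K}$ for all $y$, that the summands of $V_0$ and $V_1$ are stable for $a(0)$ and $a(\ell)$ respectively, and that $C_\alpha$ is $\epsilon$-flat for $a(y_\alpha)$. Let these classes range over fixed compact sets on which the respective conditions hold.
>
> Then there is a $q_0>0$ such that, for all $0<q<q_0$, $\ell\ge2$ and $y_\alpha\in[1,\ell-1]$, equations (2.4) have a positive solution of class $a(y)$, smooth away from the five-branes. Moreover:
>
> (i) At any fixed distance from the five-branes, $\Psi=\Psi_{a(y)}+O(q^{1/4})$, uniformly in $\ell$.
>
> (ii) At each five-brane the metric approaches the throat (3.15).
>
> (iii) For bounded $\ell$, $\Psi$ differs from the first order solution of [1] by $O(q^{7/6})$ in the $L^{5/4}$ norm.

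The volume of $X$ is of order one in these units, so $q^2\sim\alpha_{GUT}$. The length $\ell$ may be of order $1/q$.

### 2.2. An Elliptic Form Of The Equations

For Hermitian tensors $S,T$, define

$$\{S,T\}^{a\bar b}=S^{m\bar n}\partial_m\partial_{\bar n}T^{a\bar b}-\partial_mS^{a\bar n}\partial_{\bar n}T^{m\bar b}+(S\leftrightarrow T).$$

For holomorphic vector fields this gives $\{u_1\otimes\bar u_2,u_3\otimes\bar u_4\}=[u_1,u_3]\otimes\overline{[u_2,u_4]}$, so the bracket is independent of the coordinates. It is the operator of Ustinovskiy's Hermitian curvature flow [12], which is related to the Anomaly flow $\dot\Psi=i\partial\bar\partial\omega$ in [13].

Contracting the $\epsilon$-tensors in the cofactor matrix gives

$$(d_Xd^c\,{\rm adj}\,\Psi)^{a\bar b}=2\partial_m\partial_{\bar n}\big(\Psi^{a\bar b}\Psi^{m\bar n}-\Psi^{a\bar n}\Psi^{m\bar b}\big).$$

For closed $\Psi$ this equals $\{\Psi,\Psi\}$. Away from the sources we must therefore solve

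$$E(\Psi)\equiv\Psi''+\{\Psi,\Psi\}=0,\qquad \xi^{\bar b}\equiv({\rm div}\,\Psi)^{\bar b}=\partial_a\Psi^{a\bar b}=0 .$$

The first equation is elliptic for any positive $\Psi$. Differentiating it, one finds that two terms cancel, leaving

$$({\rm div}\,E(\Psi))^{\bar b}=\xi''^{\,\bar b}+2\Psi^{m\bar n}\partial_m\partial_{\bar n}\xi^{\bar b}-2\partial_m\xi^{\bar n}\partial_{\bar n}\Psi^{m\bar b}. \tag{2.7}$$

We will solve the elliptic equation first, and recover $\xi=0$ from (2.7).

The tensor $\Psi_a$ is the inverse of a Ricci-flat Kähler metric. In normal coordinates, the Weitzenböck formula gives

$$\{\Psi_a,\Psi_a\}=0,\qquad 2\{\Psi_a,\psi\}=-\Delta_a\psi,$$

where $\Delta_a\ge0$ is the Hodge Laplacian of that metric. At $\Psi_a$, the operator in (2.7) is $\partial_y^2$ plus the rough Laplacian on vector fields.

Hermitian Yang-Mills connections exist for $\Psi_a$ [14], and $TX$ is stable because the holonomy is $SU(3)$. For a stable bundle, the linearization of $F\wedge\Psi=0$ is invertible on traceless changes of the Hermitian metric. By the implicit function theorem, $\beta_i$ is therefore defined for all boundary values of $\Psi$ near $\Psi_a$, closed or not. It is a closed form in a fixed class, and is a Lipschitz function of $\Psi$ in each Hölder norm $C^{k+1/2}$, $k\geq 1$.

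## 3. Construction Of The Solution

We will choose $\epsilon$, two radii $r_1\gg r_2$, and $q$ to be small, in that order. Constants $K$ depend only on the moduli $\tau(0)$ of the fibers. Constants $K'$ may depend on all the fixed data. They never depend on $q$, $\ell$ or the $y_\alpha$, nor on a radius that they are used to choose. By compactness, finitely many choices of adapted coordinates suffice.

Let $\chi(t)$ be a cutoff equal to 1 for $t\le1$ and to 0 for $t\ge2$. We use the maximum principle and the Schauder and $L^p$ estimates as in [15].

### 3.1. The Neighborhood Of A Five-Brane

Near one stack, measure $y$ from $y_\alpha$ and set

$$r^2=2|z|^2+y^2,\qquad Q=\frac{N_\alpha q}{8\pi^2|c|^2},\qquad s=\frac rQ,\qquad H=h_0+\frac Q{r^3}.$$

The region $0<r\le r_1$ will be called the tube. The coordinate $x=w-(\tau(z)-\tau(0))\theta$ takes values in the fixed torus $T={\bf C}/({\bf Z}+\tau(0){\bf Z})$.

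By the *model* we mean ${\bf R}^5\times T$, with $(z,x)$ treated as holomorphic coordinates and with background ${\rm diag}(I,H)$. For a positive $2\times2$ matrix $A$, put

$$r_A^2=2A^{-1}(z,\bar z)+y^2,\qquad g_A=\frac{Q}{\det A\;r_A^3},\qquad \Phi_A={\rm diag}(A,g_A).$$

For constant $A$,

$$(\partial_y^2+2A^{i\bar j}\partial_i\partial_{\bar j})g_A\;v\otimes\bar v=-qN_\alpha[C_\alpha]\,\delta(y). \tag{3.1}$$

Hence $\Phi_A$, like ${\rm diag}(I,H)$, is an exact closed solution of the model for $r>0$.

About each point of the tube, take a chart of radius $1/4$ in the rescaled variables $z/r$, $y/r$, $w/(rH^{1/2})$. Here $r$ and $H$ are evaluated at the center, and we work on the universal cover of the fiber. Let $|\cdot|_k$ be the $C^{k+1/2}$ norm in this chart, with tensor components taken in the frame $(e_i,H^{1/2}v)$. Since the bracket is covariant, $r^2E$ has the same form in the rescaled variables as $E$ had before. All local estimates are thus uniform over the charts.

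In a chart one has $|\theta|\le K(1+rH^{1/2})$. The true rescaled coordinates and frames therefore differ from those of the model, in each norm $|\cdot|_k$ that we use, by at most

$$K|\partial\tau|H^{-1/2}+K'r. \tag{3.2}$$

This is at most $K\epsilon$ throughout the tube, and at most $K'qs$ for $s\le2$.

We need two weights:

$$W=\min(s^{1/4},s^{-1/4}),\qquad W^\sharp=W+\frac{Q}{r^3H}\min(1,s^{1/4}).$$

Both are bounded, and they are comparable for $s\le2$. For $s\ge1$, considering $r\le Q^{1/3}$ and $r\ge Q^{1/3}$ separately gives

$$r\cdot\frac{Q}{r^3H}\le K'\min(r,Q/r^2)\le K'Q^{1/6}\,W. \tag{3.3}$$

The norm $\|F\|$ of a source is the supremum of $W^{-1}r^2|F|_1$ in the tubes, together with $q^{-1/4}$ times its $C^{3/2}$ norm on unit boxes outside them. We include in $F$ Neumann data on the walls, measured by $q^{-1/4}$ times their $C^{5/2}$ norm.

### 3.2. The Approximate Solution

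Let $\tilde a(y)$ be a smoothing of $a(y)$ that equals $a(y)$ wherever all $|y-y_\alpha|\ge r_1$. Each of its derivatives is $O(q)$. Let $A(x)$ be the normal block of $\Psi_{\tilde a(y_\alpha)}$ on the fiber. Define

$$\Psi_*=\chi(s)\,\Phi_I+(1-\chi(s))\Big(\Psi_{\tilde a(y)}+\chi(r/r_1)\,g_{A(x)}\,v\otimes\bar v\Big) \tag{3.4}$$

near each stack, and $\Psi_*=\Psi_{\tilde a(y)}$ elsewhere. By (2.6), in the tube

$$|\Psi_*-{\rm diag}(I,H)|_3\le K\epsilon, \tag{3.5}$$

and for $s\le1$ the left side is at most $K'q^2s^3$.

Let ${\cal L}\psi=\psi''+2\{\Psi_*,\psi\}$ be the linearization of $E$. For a real function $f$, the definition of the bracket gives exactly

$${\cal L}(f\,v\otimes\bar v)=(Df)\,v\otimes\bar v+Rf,\qquad D=\partial_y^2+2\Psi_*^{m\bar n}\partial_m\partial_{\bar n},$$

$$(Rf)^{a\bar b}=2f\,\partial_w\partial_{\bar w}\Psi_*^{a\bar b}-2\delta^b_w\,\partial_w\Psi_*^{a\bar n}\partial_{\bar n}f-2\delta^a_w\,\partial_mf\,\partial_{\bar w}\Psi_*^{m\bar b}.$$

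Every term in $R$ differentiates the background along the fiber. Since $rH^{1/2}\le s^{-1/2}+K'r$, (3.4) gives

$$rH^{1/2}|\partial_w\Psi_*|_2\le K\epsilon s^{-1/2}+K'r,$$

with the first term absent for $s\le1$. Using (3.3), we get

$$|f\,v\otimes\bar v|_3\le W^\sharp\quad\Longrightarrow\quad r^2|Rf|_1\le K\epsilon W. \tag{3.6}$$

Now put $g_*=\chi(s)g_I+(1-\chi(s))g_{A(x)}$. We claim that in the tube

$$r^2|E(\Psi_*)|_1+r|{\rm div}\,\Psi_*|_2+r^2H^{-1}|Dg_*|_1\le K\epsilon W. \tag{3.7}$$

For $s\le1$, $\Psi_*$ solves the model, so only (3.2) contributes. For $1\le s\le2$, the claim follows from (3.5).

For $s\ge2$, write $g=g_{A(x)}$ and expand $E$ about $\Psi_{\tilde a}$. There are four contributions.

- The term $E(\Psi_{\tilde a})=\Psi_{\tilde a}''$ is at most $K'q$.
- The leading part of $(\partial_y^2+2\Psi_{\tilde a}^{m\bar n}\partial_m\partial_{\bar n})g$ vanishes by (3.1), applied at fixed $x$. What remains is at most $K'Q/r^4$, and is covered by (3.3).
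- The terms of type $R$ are bounded as in (3.6).
- The quadratic term $2(g\,\partial_w\partial_{\bar w}g-|\partial_wg|^2)\,v\otimes\bar v$ has rescaled size at most $K\epsilon r^2g^2/H\le K\epsilon/s$.

The second and fourth estimates also bound $Dg_*$. Finally, ${\rm div}\,\Psi_*=(\partial_wg)\bar v$ has rescaled size at most $K\epsilon rgH^{-1/2}\le K\epsilon s^{-1/2}$. This proves (3.7).

Outside the tubes and on the walls, the error is $O(q)$. Thus $\Psi_*$ solves $E=0$ and the wall conditions up to an error of norm at most $K\epsilon$.

### 3.3. The Linear Problem In The Throat

We must allow the limiting throat to change from $\Phi_I$ to $\Phi_{I+M}$, where $M$ is a constant Hermitian matrix. Let $\dot\Phi_M={\rm diag}(M,\dot g_M)$ be the first order change. We consider perturbations

$$u=\chi(s)\dot\Phi_M+\psi,\qquad \psi=\psi_\perp+f\,v\otimes\bar v,$$

where $\psi_\perp$ has no fiber component. Given $\|F\|\le1$, we will construct $u$ in the tube, linearly in $F$, with

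$$|M|\le K,\quad |\psi_\perp|_3\le KW,\quad |f\,v\otimes\bar v|_3\le KW^\sharp,\quad r^2|{\cal L}u-F|_1\le K\epsilon W. \tag{3.8}$$

Let $Z$ and $Y$ be the normal and mixed blocks of $u$. Let $\nabla^2=\partial_y^2+2\sum_i\partial_i\partial_{\bar i}$ be the Laplacian of ${\bf R}^5$, and put $P=\nabla^2+2H\partial_x\partial_{\bar x}$. We linearize about the model, but keep the true operator $D$ on $f$. The resulting system is triangular:

$$\begin{aligned}PZ^{i\bar j}&=F^{i\bar j},\\ PY^i&=F^{i\bar v}+2\partial_xZ^{i\bar k}\partial_{\bar k}H,\\ Df&=F^{v\bar v}-\nabla^2(\chi\dot g_M)-2Z^{k\bar l}\partial_k\partial_{\bar l}H+4\,{\rm Re}\,(\partial_kH\,\partial_{\bar x}Y^k).\end{aligned} \tag{3.9}$$

We solve each equation on $t<r<r_1$ with zero boundary values, and let $t\to0$. Given a positive supersolution, the limit exists by monotonicity for a source of one sign, and hence by linearity for any source. Schauder estimates in the charts then turn pointwise bounds into bounds on $|\cdot|_3$.

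For $P$ the supersolutions are radial. Given a function $p(r)>0$, set

$$U_p(r)=\frac1{3r^3}\int_0^rp(t)\,t^2dt+\frac13\int_r^\infty p(t)\,\frac{dt}t,\qquad PU_p=-\frac p{r^2}. \tag{3.10}$$

If $d\ln p/d\ln r$ stays in $[-5/2,-1/4]$, then $U_p$ is comparable to $p$.

*The normal block.* Taking $p=W$ gives $|Z|\le K\min(1,s^{-1/4})$. We must show that $Z$ has a limit as $s\to0$.

Its average $\langle Z\rangle$ over $T$ is bounded and obeys $|\nabla^2\langle Z\rangle|\le KW/r^2$. The singularity at $r=0$ is removable, and the Newtonian potential of $r^{-7/4}$ times a bounded function is Hölder continuous with exponent $1/4$. So $\langle Z\rangle=M+O(s^{1/4})$, which defines $M$.

Next let $n$ be the $L^2(T)$ norm of $Z-\langle Z\rangle$, and let $\lambda$ be the first positive eigenvalue of $-2\partial_x\partial_{\bar x}$. Where $n>0$,

$$(\nabla^2-\lambda H)\,n\ge-KW/r^2 .$$

Because $r^2H\ge1/s$, we also have

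$$(\nabla^2-\lambda H)s^{1/4}\le\Big(\frac{13}{16}-\frac\lambda s\Big)\frac{s^{1/4}}{r^2}\le-\frac{s^{1/4}}{r^2}\qquad(s\le\lambda/2).$$

Compare $n$ with $Ks^{1/4}$ plus an arbitrarily small multiple of $r^{-3}$. This gives $n\le Ks^{1/4}$ for $s\le1$. In that region a chart has $x$-radius at least $1/4$, so the mean square of $Z-\langle Z\rangle$ over a chart is bounded by $K\sup n^2$. The local elliptic estimate now gives $|Z-\chi M|_3\le KW$.

The disappearance of structure along the fiber is an instance of the "baldness" of branes studied in [16].

*The mixed block.* The constant $M$ drops out of $\partial_xZ$, so the source in the second equation is at most $KH^{1/2}W/r^2$. The function $p=H^{1/2}W$ has logarithmic derivative in $[-7/4,-1/4]$. Hence $|Y|\le KH^{1/2}W$, as required.

*The fiber component.* For $s\le1$, the terms containing $M$ in the third equation cancel, by the derivative of (3.1) with respect to $A$. The source is therefore at most $KHW/r^2$. We use the supersolution

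$$U=g_*-\frac{Q}{r^3(1+s^{1/4})}+h_0s^{-1/4},$$

which is positive and comparable to $HW^\sharp$. With $b=s^{1/4}$, direct calculation gives

$$\nabla^2\frac1{r^3(1+b)}=\frac{b}{4r^5(1+b)^2}\Big(3+\frac{b-1}{4(b+1)}\Big)\ge\frac W{6r^5},\qquad \nabla^2s^{-1/4}=-\frac{11}{16}\frac{s^{-1/4}}{r^2}.$$

On functions of $r$, $D$ equals $\nabla^2$ for $s\le1$, and its coefficients differ from those of $\nabla^2$ by $K\epsilon$ elsewhere. Together with (3.7), this gives $DU\le-HW/(10r^2)$ for small $\epsilon$. So $|f|\le KHW^\sharp$.

It remains to bound the difference between (3.9) and ${\cal L}u=F$. On $\psi_\perp$ it is bounded by (3.2) and (3.5). On $f$ it is $Rf$, which is bounded by (3.6). On $\chi\dot\Phi_M$ it is at most $K\epsilon$ for $1\le s\le2$, and at most $K'qs$ for $s\le1$. This proves (3.8).

### 3.4. The Linear Problem On The Whole Interval

Outside the throats, ${\cal L}$ is close to ${\cal L}_0=\partial_y^2-\Delta_{\tilde a(y)}$. Harmonic forms would prevent an estimate uniform in $\ell$. We deal with them by adding a temporary source $\Lambda$, which will turn out to vanish.

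Divide $[0,\ell]$ at nodes into cells of length between $1/2$ and 2. In the $j$th cell choose a translate $b_j(y)$ of a fixed nonnegative bump function, centered at $m_j$. We arrange that the nodes and the supports of the bumps avoid $|y-y_\alpha|\le2r_1$. Let $\Lambda(y)$ be the harmonic form, for $\Psi_{\tilde a(y)}$, in the class

$$[\Lambda]=\sum_jb_j(y)\big(p_j+(y-m_j)\hat p_j\big),\qquad p_j,\hat p_j\in H^{2,2}(X,{\bf R}).$$

Let $\Pi_y$ be the harmonic projection, and put $\nu(y)=[\Pi_y\psi]$. We impose

$$\nu=0\ \text{ at all nodes, including the walls},\qquad \nu'=0\ \text{ at interior nodes}. \tag{3.11}$$

Consider ${\cal L}_0\psi-\Lambda=F$, with Neumann data $F_\partial$ and conditions (3.11). In this paragraph and the next, norms are ordinary Hölder norms on unit boxes. First solve $({\cal L}_0-\Pi_y)\zeta=(1-\Pi_y)F$, with Neumann data $(1-\Pi_y)F_\partial$. The operator $\Delta_{\tilde a}+\Pi_y$ is bounded below by a uniform $\lambda'>0$, and the metric varies at a rate $O(q)$. So $n(y)=\|\zeta(y)\|_{L^2(X)}^2$ satisfies

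$$n''\ge2\lambda'n-K'\|F\|\|\zeta\|-K'q\|\zeta\|^2,$$

with $|n'|\le K'\|F_\partial\|\|\zeta\|+K'q\|\zeta\|^2$ at the walls. The maximum principle bounds $\sup n$. The Schauder estimate then gives $\|\zeta\|\le K'(\|F\|+\|F_\partial\|)$. The problem has index zero, so it is solvable. Applying $\Pi_y$ to it shows that $\Pi_y\zeta$ is smaller by a factor $O(q)$.

Next solve $\nu''=[\Pi_yF]+[\Lambda]$, with $\nu'=[\Pi_yF_\partial]$ at the walls and with (3.11). On each cell there are four boundary conditions. They determine two integration constants and $p_j,\hat p_j$, with uniform bounds, because the moment matrix of the bump is invertible. The sum of $(1-\Pi_y)\zeta$ and the harmonic form of class $\nu$ obeys (3.11) exactly. It solves the equation and the boundary conditions with relative error $O(q)$.

We now combine the two constructions. Given $\|F\|\le1$, multiply the tube solution (3.8) by $\chi(4r/r_1)$. Apart from an error of norm $K\epsilon$, the source that remains is supported in $r\ge r_1/4$, and has ordinary norm at most $K'q^{1/4}$. Solve for it as above, and multiply that solution by $1-\chi(r/r_2)$.

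The last cutoff causes an error of rescaled size $K'q^{1/4}$ at $r\sim r_2$, whose weighted norm is $K'r_2^{1/4}$. On $r\ge r_2$, the coefficients of ${\cal L}-{\cal L}_0$ are $O(q)$. The total error is thus

$$K\epsilon+K'r_2^{1/4}+o(1)\le1/2,$$

and a Neumann series removes it.

We have obtained a linear map $F\mapsto(M,\psi,\Lambda)$ that solves ${\cal L}u-\Lambda=F$, the Neumann conditions and (3.11) exactly. For $r\le r_2$ it obeys the first three bounds of (3.8), multiplied by $\|F\|$. Elsewhere the $C^{7/2}$ norm of $\psi$ is at most $K'q^{1/4}\|F\|$. It is essential that the constant in the throat is $K$ rather than $K'$, since $\epsilon$ had to be chosen first.

### 3.5. The Nonlinear Terms

With $(M,\psi,\Lambda)$ determined in this way by an unknown $F$, put

$$\Psi=\Psi_*+\chi(s)(\Phi_{I+M}-\Phi_I)+\psi .$$

One quadratic term needs care. The bracket of $f\,v\otimes\bar v$ with itself is $2(f\,\partial_w\partial_{\bar w}f-|\partial_wf|^2)\,v\otimes\bar v$. Its rescaled size is $(W^\sharp)^2$, which is not bounded by $W$ in the range $Q\ll r\ll Q^{1/3}$.

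We cancel it with a multiple of the constraint. In place of $E(\Psi)=\Lambda$, we solve

$$E(\Psi)=\Lambda+2\chi(r/r_1)\,{\rm Re}\big(f\,\partial_{\bar w}\xi^{\bar v}-\xi^{\bar v}\partial_{\bar w}f\big)\,v\otimes\bar v, \tag{3.12}$$

with the wall conditions of (2.4). Here $\xi^{\bar v}=\partial_wf+\rho$, where $\rho$ is the $\bar v$ component of ${\rm div}(\Psi-f\,v\otimes\bar v)$. The part $\partial_wf$ cancels the bad term exactly. By (3.7), (3.8) and (3.2), for $r\le r_2$,

$$r|\rho\,\bar v|_2\le K(\epsilon+\|F\|)W.$$

The problem now has the form $F_*+F+{\cal N}(F)=0$, where $\|F_*\|\le K\epsilon$ is the error of $\Psi_*$ and ${\cal N}(0)=0$. The terms in ${\cal N}$ are of three kinds.

- For $r\le r_2$, each term containing $\psi$ is a product of a bounded factor and a factor of weight $W$. The latter comes from $\psi_\perp$, from $\rho$, or from $f$ in the region $s\le2$. Each factor is of order $\epsilon+\|F\|$.
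- The terms containing only $M$ are supported in $s\le2$ and are quadratic in $M$. For $s\le1$ they vanish in the model, because $\Phi_{I+M}$ is an exact solution. By (3.2), they too are bounded by $K|M|^2W$.
- For $r\ge r_2$, the terms are products of factors of order $q^{1/4}$ or smaller. On the walls they are $q$ times Lipschitz functions. Their weighted Lipschitz constants tend to zero with $q$.

The estimates for the first two kinds hold equally for differences, since those terms are bilinear or smooth in $M$. So on a ball $\|F\|\le2K\epsilon$, the Lipschitz constant of ${\cal N}$ is at most a universal multiple of $\epsilon$, plus $o(1)$. For small $\epsilon$ the contraction mapping theorem gives a solution of (3.12). It is positive, because (3.5) continues to hold with $\Psi$ in place of $\Psi_*$.

### 3.6. The Constraint And The Sources

Take the divergence of (3.12). Since $\Lambda$ is closed, (2.7) gives a homogeneous linear equation for $\xi$. The added term contributes a real-linear operator of second order, with rescaled coefficients at most $K\epsilon$ in the tubes and $o(1)$ outside. Since the $\beta_i$ are closed, $\xi'=0$ on the walls.

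Let $m$ be the supremum of $r|\xi|_2$ in the tubes, which is finite. Let $m_{\rm out}$ be the $C^{5/2}$ norm of $\xi$ outside them. In a tube the equation is again triangular:

$$P\xi^{\bar i}=O(\epsilon m/r^3),\qquad P\xi^{\bar v}=2\partial_x\xi^{\bar k}\partial_{\bar k}H+O(\epsilon mH^{1/2}/r^3).$$

Apply (3.10) with $p=1/r$ and then with $p=H^{1/2}/r$. In each case add an arbitrarily small multiple of $r^{-3}$ to the supersolution, to control $r\to0$. With the Schauder estimates this gives $m\le K\epsilon m+K'm_{\rm out}$, and hence $m\le K'm_{\rm out}$.

Suppose that $\xi\ne0$ for a sequence of solutions with $q\to0$. Normalize $m_{\rm out}=1$, and translate in $y$ so that this norm is nearly attained near $y=0$. A subsequence converges, away from the five-branes, to a nonzero solution of (2.7) with vanishing left side, at a fixed $\Psi_a$. It is defined on $X$ times an interval, a half-line or a line, with Neumann conditions at any ends.

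The limit grows at most like $1/r$ along submanifolds of codimension five. These singularities are removable, so it is smooth and bounded. But $X$ has no parallel vector fields, so every mode obeys $\xi''=\lambda\xi$ with $\lambda>0$. Such a mode vanishes if it is bounded and obeys the Neumann conditions. This contradiction shows that $\xi=0$ for small $q$.

Thus $\Psi$ is closed and $E(\Psi)=\Lambda$. Elliptic regularity shows that $\Psi$ is smooth away from the five-branes, up to the walls.

To identify the sources, fix $q$ and put $A=I+M$. In unscaled coordinates, (3.8) gives

$$\Psi=g_A\,v\otimes\bar v+O(r^{-11/4}),\qquad \omega_{i\bar j}=|c|^2g_A\,({\rm adj}\,A)_{i\bar j}+O(r^{-11/4}). \tag{3.13}$$

The other components of $\omega$ are also $O(r^{-11/4})$. The leading terms are pulled back from the base, and by (3.1) they give exactly the source in (2.4).

The remainders give no additional source on $r=0$. Indeed, pairing their second derivatives with a test form cut off at radius $t$ yields $O(t^{5-2-11/4})$, which tends to zero. In the same way $\Psi$ is closed as a current.

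It follows that $\nu=[\Psi]-a$ obeys $\nu''=[\Lambda]$. Near the nodes this $\nu$ is the quantity in (3.11). At the walls $\nu'=0$, by the boundary conditions and anomaly cancellation. So $\nu$ and $\nu'$ vanish at both ends of every cell, and

$$\int_{\rm cell}[\Lambda]\,dy=\int_{\rm cell}(y-m_j)[\Lambda]\,dy=0 . \tag{3.14}$$

Therefore $\Lambda=0$ and $[\Psi]=a(y)$. This completes the proof of existence and of (i).

Substituting $\Phi_A$ in (2.1) gives $L=R_0/r_A$, with $R_0^3=N_\alpha q/8\pi^2$. So, with relative error $O(s^{1/4})$ as $s\to0$,

$$ds^2=\frac{r_A}{R_0}\big(\eta_{\mu\nu}dx^\mu dx^\nu+ds^2_T\big)+R_0^2\Big(\frac{dr_A^2}{r_A^2}+d\Omega_4^2\Big), \tag{3.15}$$

where $ds^2_T$ is flat. This is the Poincaré patch of $AdS_7\times S^4$ with two directions made periodic, which proves (ii).

### 3.7. Comparison With The First Order Solution

Let $\ell$ be bounded, and put $\Xi=\Psi-\Psi_{a(0)}$. The first order solution $q\Xi_1$ solves the linearization of (2.4) and has class $a(y)-a(0)$. It is the solution of [1], in the gauge in which the perturbation of $g_{11,11}$ is $-2$ times that of the four-dimensional warp factor.

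Since adj is quadratic,

$$(\partial_y^2-\Delta_{a(0)})(\Xi-q\Xi_1)=-d_Xd^c\,{\rm adj}\,\Xi .$$

The difference has no harmonic part, and its Neumann data are $O(q^{5/4})$. By duality with the $W^{2,5}$ estimate for the Neumann problem,

$$\|\Xi-q\Xi_1\|_{L^{5/4}}\le K'\|{\rm adj}\,\Xi\|_{L^{5/4}}+K'q^{5/4}.$$

For $r\le q^{1/3}$ we have $|{\rm adj}\,\Xi|\le K'q/r^3$, whose $L^{5/4}$ norm is $O(q^{4/3})$. Elsewhere, each product in ${\rm adj}\,\Xi$ has a factor that is not the fiber component, or lies outside the tubes. Such a factor is $O(q^{1/6})$, so $|{\rm adj}\,\Xi|\le K'q^{1/6}|\Xi|$.

As $\Xi_1=O(r^{-3})$ belongs to $L^{5/4}$, we can absorb this term and obtain $\|\Xi-q\Xi_1\|_{L^{5/4}}=O(q^{7/6})$. This is (iii).

### 3.8. Newton's Constant

The volume of a slice is $V(y)=\int_X\det\Psi\,\mu$. The inverse gauge couplings are proportional to $V(0)$ and $V(\ell)$. In (2.1), the warp factor cancels the factor $L$ in the proper length, so $1/G_N$ is proportional to $\int V\,dy$.

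In a tube, $|\det\Psi-\det\Psi_{\tilde a}|\le K'(Q/r^3+HW)$. This is integrable over the four normal directions even at $y=y_\alpha$. Hence, uniformly in $y$,

$$V(y)={\cal V}(a(y))+O(q^{1/4}),\qquad {\cal V}(k^2/2)=(k^3/6)^2 .$$

So the throats make a finite and small contribution, and the averaging of five-branes in [4] gives the correct leading term.

Write $a(0)=k_0^2/2$ and ${\cal V}_0={\cal V}(a(0))$. Suppose that $\beta_0\cdot k_0>0$, so that the volume initially decreases, and set $y_*=a(0)\cdot k_0/(q\,\beta_0\cdot k_0)$. Five-branes only decrease $a(y)\cdot k_0$. The Khovanskii-Teissier inequality $k^2k_0\ge(k^3)^{2/3}(k_0^3)^{1/3}$ therefore gives

$${\cal V}(a(y))\le{\cal V}_0\,(1-y/y_*)^3,$$

with equality to first order at $y=0$.

The integral of ${\cal V}$ is thus at most ${\cal V}_0y_*/4$. The linear extrapolation used in [1] gives ${\cal V}_0y_*/6$. If $G_N^{crit}$ denotes the value obtained from that extrapolation, all our solutions obey

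$$G_N\ge\Big(\frac23-O(q^{1/4})\Big)G_N^{crit}.$$

The factor $2/3$ was found in [5] for isotropic flux. We see that localized five-branes do not spoil it.

## 4. Compactification On Elliptic Threefolds

It remains to show that the hypotheses can be met. Let $\pi:X\to B$ be a projective elliptic Calabi-Yau threefold. Let $\omega_B$ and $\omega_X$ be Kähler forms in ample classes, and let $\omega_\sigma$ be the Ricci-flat form in the class $k_\sigma=[\pi^*\omega_B+\sigma\omega_X]$. We claim that any smooth fiber is $\epsilon$-flat for all sufficiently small $\sigma$.

By Lemma 4.1 of [17], $\omega_\sigma$ is uniformly equivalent to $\pi^*\omega_B+\sigma\omega_X$ near a smooth fiber. Pass to the coordinates $(z/\sqrt\sigma,w)$ on the universal cover. The metrics $\omega_\sigma/\sigma$ then have constant determinant, and are uniformly equivalent to the Euclidean metric on sets exhausting ${\bf C}^3$.

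By the interior estimates for the complex Monge-Ampère equation, every sequence $\sigma\to0$ has a subsequence that converges smoothly on compact sets. The limit is a Kähler metric on ${\bf C}^3$ of constant determinant, uniformly equivalent to the Euclidean one. Such a metric has constant coefficients [18].

A linear change of the base coordinates, together with a shift of $w$ linear in them, diagonalizes the limit. These changes preserve adapted coordinates, and in the new coordinates $\partial\tau=O(\sqrt\sigma)$. Finally, (2.6) is unchanged if we multiply $\Psi$ by a constant and rescale $z$ and $h_0$ accordingly. The claim follows.

The same limit supplies the bundles. A bundle constructed from an irreducible spectral cover is stable for $k_\sigma$ when $\sigma$ is small [19]. If the spectral classes of the two bundles add up to $12c_1(B)$, then $c_2(X)-c_2(V_0)-c_2(V_1)$ is a multiple of the fiber class [11].

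For example, take a smooth Weierstrass model over ${\bf P}^2$. Let $V_1$ be trivial, and let $V_0$ be an $SU(3)$ bundle with spectral class $12c_1(B)$ and twist parameter $1/2$. The formulas of [11] then require

$$\sum_\alpha N_\alpha=c_2(B)+11c_1(B)^2+\frac{3^3-3}{24}\,c_1(B)^2=111$$

five-branes, which may be distributed among any distinct smooth fibers.

Fix $\sigma$ small, and take $a(0)=k_\sigma^2/2$. Stability and $\epsilon$-flatness are open conditions. So there is a $t_0>0$, independent of $q$, such that the path (2.5) satisfies the hypotheses whenever $q\ell\le t_0$. For all sufficiently small $q$, each of these vacua therefore has an exact supergravity background with localized five-branes, for every length $2\le\ell\le t_0/q$.
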